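\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\shom}{{\mathcal H}om}
\newcommand{\sext}{{\mathcal E}xt}

\begin{document}

\title{Simultaneous normalization without husks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Consider a proper morphism $f:X\to S$. Its fibers can be normalized one at a
time. A {\it simultaneous normalization} is a flat family over $S$, finite over
$X$, that carries out all these normalizations at once (\ref{simnorm.defn}).

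Sufficient conditions for its existence go back to Hironaka \cite{hironaka}.
For projective morphisms over a normal base, Chiang-Hsieh and Lipman
\cite{ch-l} found a criterion in terms of Hilbert polynomials. Koll\'ar
\cite{kol} then determined all base changes after which a simultaneous
normalization exists. This note gives an elementary proof of his theorem.

\begin{thm}\label{main.thm}
Let $S$ be a Noetherian scheme and $f:X\to S$ a proper morphism with
generically geometrically reduced fibers. The functor of simultaneous
normalizations is represented by a scheme $\pi:S^n\to S$ of finite type, and
$\pi$ is bijective on geometric points.

In particular, the morphisms $T\to S$ for which $X\times_ST\to T$ admits a
simultaneous normalization are exactly those that factor through $\pi$.
\end{thm}

We do not assume that $f$ is flat, projective or equidimensional, and $T$ is
arbitrary. The argument also proves the version for partial normalizations
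\cite[Thm.15]{kol}; see (\ref{P.thm}).

Koll\'ar finds $S^n$ inside the moduli space of algebra husks, which he builds
from the space of husks. For proper morphisms the latter is obtained, in joint
work with Lieblich \cite[Thm.39]{hull}, from the algebraic stack of coherent
sheaves. One can also find $S^n$ inside the Hilbert stack \cite{lieb, ha-ry}.
Both routes first solve a much larger moduli problem by means of Artin's
criteria \cite{artin}.

The proof below needs no auxiliary moduli space, not even the Hilbert scheme,
and it uses neither obstruction theory nor Artin approximation. Its main inputs
are generic freeness, the finiteness and existence theorems for proper
morphisms, and flat descent.

The idea is to view simultaneous normalizations as subsheaves of one fixed sheaf
of rational functions. Over an open part of a subvariety of $S$, an infinitesimal
deformation of such a subsheaf is described by a matrix with nilpotent entries.
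Properness implies that, in each order, only finitely many entries can be
nonzero, and the conditions on these entries are closed. This is Section 2.
Since each fiber has only one normalization, the resulting formal scheme is
finite over the completion of $S$. In Section 3 we glue it to the part of $S^n$
that is already constructed.

Several ingredients are borrowed. The sheaf of rational functions is a variant
of the universal husk of \cite{hull}. Splitting the linearized equations is a
device of Kuranishi \cite{kur}, and the use of fiber products of rings comes from
\cite{schl, artin}. The plan of Section 3 is modeled on Grothendieck's
representability theorem for unramified functors \cite{murre}. That theorem
does not apply here, because $\pi$ can be ramified \cite[Exmp.18]{kol}.

\section{Simultaneous normalization}

From now on $S$ is a Noetherian scheme and $f:X\to S$ is proper. Base change is
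indicated by a subscript.

\begin{defn}\label{simnorm.defn}
The {\it normalization} of a geometric fiber $X_{\bar s}$ is the normalization
of the union of its irreducible components of maximal dimension. This is the
usual notion when $X_{\bar s}$ is pure dimensional. In general it is the notion
used in the proof in \cite{kol}, where the normalization is a husk. Components of
smaller dimension are discussed in (\ref{small.rem}).

A {\it simultaneous normalization} of $X_T\to T$ is a finite morphism
$Y\to X_T$ such that $Y$ is flat and of finite presentation over $T$, and
$Y_{\bar t}\to X_{\bar t}$ is the normalization for every geometric point
$\bar t\to T$.
\end{defn}

\begin{say}\label{flat.say}
Two consequences of Nakayama's lemma are used repeatedly. A map of modules with
flat target is an isomorphism if it is one modulo a nilpotent ideal. If $T$ is
Noetherian, a map of coherent sheaves on $X_T$ with $T$-flat target is an
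isomorphism at $x\in X_t$ iff its restriction to $X_t$ is.
\end{say}

Only two properties of normalization matter for the proof.

\begin{defn}[Partial normalizations]\label{P.defn}
Suppose that for every geometric point $\bar s\to S$ we are given a finite
morphism $X^P_{\bar s}\to X_{\bar s}$, compatibly with field extensions, such
that the following hold.
\begin{enumerate}
\item Every associated point of $X^P_{\bar s}$ maps to a generic point of
$X_{\bar s}$, over which $X^P_{\bar s}\to X_{\bar s}$ is an isomorphism.
\item If $T$ is Noetherian, $Y\to X_T$ is finite and $Y$ is flat over $T$, then
the set of $t\in T$ such that $Y_{\bar t}\cong X^P_{\bar t}$ over $X_{\bar t}$
is open.
\end{enumerate}
Define {\it simultaneous $P$-normalizations} as in (\ref{simnorm.defn}), and let
$\Phi(T)$ be the set of their isomorphism classes over $T$. We identify
$Y\to X_T$ with the $\o_{X_T}$-algebra $B$ such that $Y=\spec_{X_T}B$, and we
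write $\Phi(A)$ for $\Phi(\spec A)$.
\end{defn}

\begin{thm}\label{P.thm}
The functor $\Phi$ is represented by a scheme of finite type over $S$.
\end{thm}

This scheme has exactly one point over each geometric point of $S$, by the
definition of $\Phi$. The partial normalizations of \cite[Defn.14]{kol} are
covered: (\ref{P.defn}.1) is part of the definition of a husk, and
(\ref{P.defn}.2) follows from the openness axiom there and properness.

\medskip

Proof that (\ref{P.thm}) implies (\ref{main.thm}).
Condition (\ref{P.defn}.1) holds since the geometric fibers are generically
reduced. For (\ref{P.defn}.2), assume that $Y_{\bar t}\to X_{\bar t}$ is the
normalization. If $X_t$ is empty then so are the nearby fibers. Otherwise set
$d:=\dim X_t$, and let $D\subset X_T$ be the closed set over which $Y\to X_T$ is
not an isomorphism. Then $\dim D_t<d$ by (\ref{flat.say}). For $t'$ near $t$, we
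have $\dim D_{t'}<d$, and $Y_{t'}$ is nonempty, geometrically normal and of pure
dimension $d$ \cite[IV.13.1.5, IV.12.2.1, IV.12.2.4]{EGA}. So
$Y_{\bar t'}\to X_{\bar t'}$ is the normalization.\qed

\medskip

We need some formal properties of $\Phi$.

\begin{lem}\label{basic.lem}
Simultaneous $P$-normalizations have no nontrivial automorphisms. Moreover:
\begin{enumerate}
\item If $T$ is reduced and Noetherian, then $\Phi(T)$ has at most one element.
\item $\Phi$ is an fpqc sheaf and commutes with filtered colimits of rings.
\item If $A_1\to A_0$ is surjective with nilpotent kernel and $A_2\to A_0$ is
arbitrary, then
$\Phi(A_1\times_{A_0}A_2)=\Phi(A_1)\times_{\Phi(A_0)}\Phi(A_2)$.
\item If $A$ is Noetherian and $I$-adically complete, then
$\Phi(A)=\varprojlim\Phi(A/I^n)$.
\end{enumerate}
\end{lem}

Proof. Let $T$ be Noetherian and $B,B'\in\Phi(T)$. Pass to stalks at a point
$x\in X_t$ and set $\o:=\o_{X_T,x}$. By (\ref{P.defn}.1) and (\ref{flat.say}),
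the closed set where $\o\to B$ or $\o\to B'$ is not an isomorphism contains no
associated point of $B_t$ or $B'_t$. So some $h\in\o$ vanishes on this set and is
a nonzerodivisor on $B_t$ and $B'_t$. By \cite[Thm.22.5]{mats}, $h$ is a
nonzerodivisor on $B$ and each $B/h^kB$ is flat over $T$, and likewise for $B'$.
Thus $B$ and $B'$ are subalgebras of $\o[1/h]$ with $T$-flat quotients, and the
only possible isomorphism between them is the identity.

If $T$ is reduced, the flat module $\o[1/h]/B$ embeds into the sum of its fibers
over the generic points of $T$. There $B'$ maps to zero, since $B$ and $B'$ have
the same geometric fibers. So $B'\subset B$, and $B'=B$ by symmetry. These local
isomorphisms are unique, hence they glue. This proves (1).

Finitely presented flat algebras, and isomorphisms between them, descend from a
filtered colimit of rings to some term \cite[IV.8.5.2, IV.11.2.6]{EGA}. So does
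the condition on the fibers, since it is open. Hence $\Phi$ commutes with
filtered colimits, and there are no nontrivial automorphisms over any $T$. The
sheaf property now follows from flat descent of quasi-coherent algebras.

In (3) set $A:=A_1\times_{A_0}A_2$. By \cite[Thm.2.2]{fer}, flat $A$-modules are
equivalent to compatible triples of flat $A_i$-modules, via base change and
fiber product. So, given compatible $B_i\in\Phi(A_i)$, the algebra
$B:=B_1\times_{B_0}B_2$ is the unique flat one that induces them. The map
$A\to A_2$ is surjective with nilpotent kernel. Thus $B$ has the same fibers as
$B_2$, and it is finitely presented by flatness and Nakayama's lemma.

In (4), Grothendieck's existence theorem \cite[III.5.1.4--6]{EGA} identifies
coherent algebras on $X_A$ with compatible systems of coherent algebras on the
$X_{A/I^n}$. An algebra whose truncations lie in $\Phi$ is flat at the points over
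$V(I)$ \cite[Thm.22.3]{mats}. It is then flat everywhere, since all closed points
of $X_A$ lie over $V(I)$. Its fibers are correct over an open set containing
$V(I)$, hence over all of $\spec A$.\qed

\section{Infinitesimal families}

In this section $S=\spec R$ and $J\subset R$ is a prime ideal. Set $R_0:=R/J$ and
$X_0:=X_{R_0}$, and assume that we are given $B_0\in\Phi(R_0)$. To {\it shrink}
means to invert an element of $R\setminus J$.

\begin{defn}\label{def.defn}
A {\it deformation of order $n$} is a triple $(A,I,B)$, where $A$ is an
$R$-algebra, $I\supset JA$ is an ideal with $I^{n+1}=0$, and $B\in\Phi(A)$ agrees
with $B_0$ over $A/I$. A deformation $(\Lambda,\m,B_\Lambda)$ of order $n$ is
{\it universal} if every such triple is induced from it by a unique $R$-algebra
map $\Lambda\to A$ that sends $\m$ into $I$.
\end{defn}

\begin{prop}\label{univ.prop}
After shrinking, there is for every $n$ a universal deformation
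$(\Lambda_n,\m_n,B_n)$ of order $n$, with $\Lambda_n$ finite over $R$ and
$\Lambda_n/\m_n=R_0$.
\end{prop}

The proof occupies the rest of the section. We shrink only in
(\ref{linear.lem}), using the following form of generic freeness.

\begin{say}\label{gf.say}
\cite[Lem.8.1]{ho-ro} Let $D_1\to D_2$ be a map of finitely generated
$R_0$-algebras, $E$ a finite $D_2$-module and $M\subset E$ a finitely generated
$D_1$-submodule. Then $E/M$ is a free $R_0$-module after shrinking.
\end{say}

\begin{say}[The linearized equations]\label{linear.say}
Since $B_0$ is flat over the domain $R_0$, its associated points lie on the
generic fiber. By (\ref{P.defn}.1) they are generic points of $X_0$ at which
$\o_{X_0}\to B_0$ is an isomorphism. Taking disjoint small neighborhoods of them,
we get an affine open subset $j:U\hookrightarrow X_0$ over which $B_0=\o_U$ and
such that
$$
B_0\subset K_0:=j_*\o_U.
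$$
Set $C_0:=K_0/B_0$ and $H:=\coker(\o_{X_0}\to B_0)$.

Choose a finite affine open cover $\{V_a\}$ of $X_0$. Set $V:=\coprod_aV_a$ and
$V':=\coprod_{a<b}V_a\cap V_b$, with the two natural maps $p,q:V'\to V$. The
letter $W$ stands for either $V$ or $V'$.

Let $g$ be a column of module generators $g_1,\dots,g_m$ of $B_0(V)$. Let $\rho$
be an $l\times m$ matrix over $\o_{X_0}(V)$ whose rows generate the relations
among the $g_i$ in $H(V)$. Let $\sigma$ be a matrix over $\o_{X_0}(V')$ such that
$q^*g=\sigma\, p^*g$. Define
$$
L:C_0(V)^m\to C_0(V)^l\oplus C_0(V')^m,\qquad
L(x):=\bigl(\rho x,\ q^*x-\sigma\, p^*x\bigr).
$$
\end{say}

\begin{lem}\label{linear.lem}
After shrinking, the $R_0$-modules $B_0(W)$ and $C_0(W)$ are free, $\ker L$ is
finitely generated and $\coker L$ is projective.
\end{lem}

Proof. The first claim follows from (\ref{gf.say}).

Set $F:=\shom(H,C_0)$. Since $H$ vanishes on $U$, we have $\sext^i(H,K_0)=0$ for
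all $i$. So $F\cong\sext^1(H,B_0)$ is coherent. Evaluation at $g$ identifies
$F(V)$ with the kernel of $\rho$ on $C_0(V)^m$, and evaluation at $q^*g$ embeds
$F(V')$ into $C_0(V')^m$. With these identifications, the second component of $L$
restricts to the \v Cech differential $\delta:F(V)\to F(V')$. Hence
$\ker L=H^0(X_0,F)$, which is finitely generated since $f$ is proper.
Furthermore, $\coker L$ has a filtration with quotients
$$
\coker\delta,\qquad C_0(V')^m/F(V'),\qquad C_0(V)^l/\rho\, C_0(V)^m .
$$
Each of the last two is a finite $K_0(W)$-module modulo a finitely generated
$\o_{X_0}(W)$-submodule, so it is free after shrinking.

For the first, take the alternating \v Cech complex $(\check C^i,\delta)$ of $F$.
It is bounded and has finitely generated cohomology. By (\ref{gf.say}) we may
assume that its terms and its cohomology modules are free. If
$\check C^{i+1}/\delta\check C^i$ is projective then so is $\delta\check C^i$,
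and hence so is $\check C^i/\delta\check C^{i-1}$, an extension of
$\delta\check C^i$ by $H^i(X_0,F)$. By descending induction, $\coker\delta$ is
projective.\qed

\begin{say}[Coordinates]\label{coord.say}
Deformations of order $n$ involve only $R/J^{n+1}$, so for the rest of the
section we may assume that $J$ is nilpotent. Then $X$ and $X_0$ have the same
affine open subsets, and we regard $U,V,V'$ as schemes over $X$. Set
$K:=j_*\o_U$. Lift $g$ to $K(V)^m$, and lift $\rho,\sigma$ to matrices over
$\o_X(V),\o_X(V')$. For each $W$, choose elements $e_\alpha\in K(W)$ that lift a
basis of $C_0(W)$.

Let $(A,I,B)$ be a deformation. We write $B(W)$ for the sections over $W_A$. By
(\ref{flat.say}), $\o_{X_A}\to B$ is an isomorphism over $U$. So
$K_A:=K\otimes_RA$ is flat over $A$ and there is a natural map $B\to K_A$.
Applying (\ref{flat.say}) again gives
$$
K_A(W)=B(W)\oplus\textstyle\bigoplus_\alpha Ae_\alpha .
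$$
Set $C_A:=K_A/B$ and write $[w]\in C_A(W)$ for the class of $w\in K(W)$. The
$[e_\alpha]$ form an $A$-basis of $C_A(W)$, so
$$
[g_i]=\textstyle\sum_\alpha c_{i\alpha}[e_\alpha]
\quad\mbox{for unique } c_{i\alpha}\in I .
$$
We call the $c_{i\alpha}$ the {\it coordinates} of the deformation. They commute
with base change. They determine $B$, since the elements
$g_i-\sum_\alpha c_{i\alpha}e_\alpha$ generate $B(V)$ by Nakayama's lemma.
\end{say}

\begin{lem}\label{closed.lem}
Fix a finite set $\Sigma$ of indices. Among the deformations of order $n$ with
$c_{i\alpha}=0$ for $\alpha\notin\Sigma$ there is a universal one
$(\Lambda,\m,B)$, with $\Lambda$ finite over $R$ and $\Lambda/\m=R_0$.
\end{lem}

Proof. Take variables $t_{i\alpha}$ for $1\leq i\leq m$ and $\alpha\in\Sigma$,
and set
$$
\q:=(J,t_{i\alpha}),\qquad Q:=R[t_{i\alpha}]/\q^{n+1},\qquad
b_i:=g_i-\textstyle\sum_\alpha t_{i\alpha}e_\alpha\in K_Q(V).
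$$
Let $G(W)\subset K_Q(W)$ be the $\o_{X_Q}(W)$-subalgebra generated by the $b_i$
if $W=V$, and by the $p^*b_i$ and $q^*b_i$ if $W=V'$. Modulo $\q$, the four
modules $K_Q(W)$ and $K_Q(W)/G(W)$ become the free modules $K_0(W)$ and $C_0(W)$.

Let $M$ be one of the four. Lift a basis of $M/\q M$ to generators of $M$, and let
${\mathfrak a}_M\subset\q$ be the ideal generated by the coefficients of all
$Q$-linear relations among them. For any $Q$-algebra $A$, (\ref{flat.say}) shows
that $M\otimes_QA$ is flat iff these generators are a basis of it, that is, iff
${\mathfrak a}_MA=0$. Set $\Lambda:=Q/\sum_M{\mathfrak a}_M$ and $\m:=\q\Lambda$.

Let $B(W)\subset K_\Lambda(W)$ be the image of $G(W)$. Since $K_\Lambda(W)$ and
$K_\Lambda(W)/B(W)$ are flat, $B(W)$ is flat and reduces to $B_0(W)$ modulo $\m$.
By Nakayama's lemma, the $b_i$ generate $B(V)$ as a module, and either the
$p^*b_i$ or the $q^*b_i$ suffice to generate $B(V')$. Hence $B(V)$ glues to a
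coherent subalgebra $B\subset K_\Lambda$. It is a deformation of $B_0$ with
coordinates $t_{i\alpha}$.

Conversely, let $(A,I,B')$ be a deformation of order $n$ whose coordinates vanish
outside $\Sigma$. Map $Q\to A$ by $t_{i\alpha}\mapsto c_{i\alpha}$. The four
modules become $K_A(W)$ and $K_A(W)/B'(W)$, which are flat. So the map factors
through $\Lambda$, and it induces $B'$. It is the only such map, because
coordinates commute with base change.\qed

\medskip

Proof of (\ref{univ.prop}). By (\ref{closed.lem}), it suffices to find for each
$n$ a finite set $\Sigma_n$ outside of which the coordinates of all deformations
of order $n$ vanish. Take $\Sigma_0=\emptyset$. Assume that $\Sigma_n$ exists, so
that there is a universal deformation of order $n$.

Let $(A,I,B)$ range over the deformations of order $n+1$, and set $N:=I^{n+1}$.
Call an element of $C_A(W)$, depending on the deformation, {\it bounded} if it
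involves only basis vectors from a finite set independent of the deformation.
For a fixed $w\in K(W)$, the class $[w]$ is bounded modulo $N$, since there it is
induced from the universal deformation of order $n$. As $IN=0$, we conclude that
$$
a[w]\ \mbox{ is bounded, for fixed $w\in K(W)$ and arbitrary $a\in I$.}
\eqno{(\ref{univ.prop}.1)}
$$
Write $[g]=y+x$, where $y$ collects the terms with $\alpha\in\Sigma_n$. The other
coordinates lie in $N$, so
$$
x\in N\, C_A(V)^m=C_0(V)^m\otimes_{R_0}N .
$$

The formula for $L$, with the lifted matrices, also defines maps on $K$ and on
$C_A$. They commute with $w\mapsto[w]$, and on $C_0\otimes N$ we recover
$L\otimes1$. By the choice of $\rho$ and $\sigma$, the entries of $L(g)$ are
sections of $\o_X\cdot1+JK$. Since $\o_X$ maps to zero in $C_A$,
(\ref{univ.prop}.1) shows that $L[g]$ is bounded. The entries of $Ly$ are
combinations of finitely many fixed classes $[w]$ with coefficients
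$c_{i\alpha}\in I$, so $Ly$ is bounded too. Therefore $Lx$ is bounded.

By (\ref{linear.lem}), the image of $L$ is a projective direct summand of the
target. So there is an $R_0$-linear map $L'$ with $LL'L=L$. Write
$$
x=L'(Lx)+(1-L'L)x .
$$
The first term is bounded since $L'$ is a fixed map. The second is bounded since
$1-L'L$ takes values in the finitely generated module $\ker L$. Thus $x$ is
bounded, which gives $\Sigma_{n+1}$.\qed

\section{Algebraization and descent}

Keep the notation of Section 2, with $J$ no longer nilpotent, and let $\hat R$ be
the $J$-adic completion of $R$.

\begin{prop}\label{complete.prop}
After shrinking, there are a finite $\hat R$-algebra $\Lambda$ and an element
$B_\Lambda\in\Phi(\Lambda)$ that induces a bijection
$\Hom_R(\Lambda,A)\to\Phi(A)$ for every $J$-adically complete Noetherian
$R$-algebra $A$.
\end{prop}

Proof. By universality, $\Lambda_n=\Lambda_{n+1}/\m_{n+1}^{n+1}$. Hence
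$\Lambda:=\varprojlim\Lambda_n$ is Noetherian and complete with respect to
$\m:=\ker(\Lambda\to R_0)$, and $\Lambda/\m^{n+1}=\Lambda_n$
\cite[$0_{\rm I}$.7.2.7--8]{EGA}. By (\ref{basic.lem}.4), the $B_n$ come from some
$B_\Lambda\in\Phi(\Lambda)$.

Set $\Gamma:=\Lambda/\sqrt{J\Lambda}$. By (\ref{basic.lem}.1), $B_\Lambda$ and
$B_0$ agree over $\Gamma$. So the natural map $\Lambda_1\to\Gamma/\m^2\Gamma$ and
the composite $\Lambda_1\to R_0\to\Gamma/\m^2\Gamma$ induce the same deformation,
and they must be equal. Thus $\m\Gamma=\m^2\Gamma$, and $\m\Gamma=0$ by Nakayama's
lemma. This means that $\m^k\subset J\Lambda\subset\m$ for some $k$. Hence
$\Lambda$ is $J$-adically complete and $\Lambda/J\Lambda$ is finite over $R_0$,
so $\Lambda$ is finite over $\hat R$.

By (\ref{basic.lem}.4), it is enough to check the bijection when $JA$ is
nilpotent. Let $I$ be the nilradical of $A$, with $I^{n+1}=0$. By
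(\ref{basic.lem}.1), $(A,I,B)$ is a deformation of order $n$ for every
$B\in\Phi(A)$. Every $R$-algebra map $\Lambda\to A$ sends $\m$ into $I$, hence
factors through $\Lambda_n$. Now apply (\ref{univ.prop}).\qed

\begin{prop}\label{glue.prop}
Let $\Lambda$ be as in (\ref{complete.prop}) and set $\hat S:=\spec\hat R$. If
$\Phi$ is represented by a scheme of finite type over $\hat S\setminus V(J)$,
then the same holds over $\hat S$.
\end{prop}

Proof. We work over $\hat R$. A superscript $\circ$ denotes the part lying over
$\hat S\setminus V(J)$; thus $\Phi^\circ$ is a scheme. Set $Z:=\spec\Lambda$.
Finite $\hat R$-algebras are complete, so (\ref{complete.prop}) and
(\ref{basic.lem}.2) show that
$$
Z(A)=\Phi(A)\quad\mbox{for every $A$ that is integral over $\hat R$.}
\eqno{(\ref{glue.prop}.1)}
$$

First, $Z\to\hat S$ is injective on field-valued points. Indeed, the images of two
$\hat R$-algebra maps from $\Lambda$ to a field generate a reduced finite
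$\hat R$-algebra, so the maps agree by (\ref{basic.lem}.1) and
(\ref{glue.prop}.1).

Second, $Z\to\Phi$ is formally \'etale. Let $A\to A_0$ be a surjection with
square-zero kernel and $\phi:\Lambda\to A_0$ a point of $Z$. The ring
$A':=\Lambda\times_{A_0}A$ is a square-zero extension of $\Lambda$, hence is
integral over $\hat R$. By (\ref{glue.prop}.1) and (\ref{basic.lem}.3),
$$
Z(\Lambda)\times_{Z(A_0)}Z(A)=Z(A')=\Phi(A')
=\Phi(\Lambda)\times_{\Phi(A_0)}\Phi(A).
$$
Take the fibers over the identity in $Z(\Lambda)=\Phi(\Lambda)$. We find that
lifts of $\phi$ to $A$ correspond bijectively to lifts of $\phi^*B_\Lambda$ to $A$.

Thus $Z^\circ\to\Phi^\circ$ is \'etale and radicial, hence an open embedding
\cite[IV.17.9.1]{EGA}. Glue $Z$ and $\Phi^\circ$ along $Z^\circ$. We get a scheme
$\Psi$ of finite type and a map $\Psi\to\Phi$, which we claim is an isomorphism.

Let $T=\spec A$ be of finite type over $\hat S$, let $\hat A$ be the $J$-adic
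completion of $A$, and consider the fpqc cover
$$
T':=\spec\hat A\amalg T^\circ\to T .
$$
A morphism $\spec\hat A\to\Psi$ sends every closed point into the open set $Z$,
so $\Psi(\hat A)=Z(\hat A)=\Phi(\hat A)$. Hence $\Psi(T')=\Phi(T')$. It follows
that $\Psi(T)\to\Phi(T)$ is injective and that every element of $\Phi(T)$ lifts to
$\Psi$ over $T'$. Both functors commute with filtered colimits, so $\Psi\to\Phi$
is an injective and locally surjective map of fpqc sheaves. It is therefore an
isomorphism.\qed

\medskip

Proof of (\ref{P.thm}). The assertion can be checked on an fpqc cover of $S$ by a
Noetherian scheme. Indeed, a scheme of finite type that represents $\Phi$ over the
cover is injective on geometric points, hence separated and quasi-finite. It is
then quasi-affine by Zariski's main theorem \cite[IV.8.11.2]{EGA}, and fpqc
descent is effective for quasi-affine morphisms \cite[VIII.7.9]{sga1}.

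Let $S^\circ\subset S$ be the largest open set over which the assertion holds.
Suppose that $S^\circ\neq S$, and let $s$ be a generic point of the complement.
Choose a neighborhood $\spec R$ of $s$ in which this complement is $V(J)$, where
$J$ is the prime ideal of $s$.

By (\ref{basic.lem}.2), $\Phi(k')\neq\emptyset$ for some finite extension
$k'/k(s)$. After shrinking, there is a finite free $R$-algebra $R'$ with
$R'\otimes_Rk(s)=k'$; to get it, adjoin generators of $k'$ one at a time and lift
their minimal polynomials. The ideal $JR'$ is prime, since $R'/JR'$ is free over
$R/J$ with generic fiber $k'$. After inverting an element of $R'\setminus JR'$, we
may assume that $\Phi(R'/JR')\neq\emptyset$, again by (\ref{basic.lem}.2), and
that (\ref{complete.prop}) holds for $R'$.

By (\ref{glue.prop}), the assertion holds over the completion $\hat R'$. The
morphism $\spec\hat R'\amalg S^\circ\to S$ is flat. Its image is the union of
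$S^\circ$ with the image of $\spec R'$, which is an open set containing $s$. The
assertion descends to this open set, contradicting the choice of $S^\circ$.\qed

\begin{rem}[Components of smaller dimension]\label{small.rem}
Suppose that, in (\ref{main.thm}), we let the normalization keep all irreducible
components of the fibers. Then (\ref{P.defn}.1) still holds, so (\ref{P.thm})
gives representability whenever (\ref{P.defn}.2) holds.

This covers every case in which that functor is representable. Indeed, the set in
(\ref{P.defn}.2) is always constructible \cite[IV.9.5.3, IV.9.9.5]{EGA}. Let $t$
be a point of it and $A:=\hat\o_{T,t}$. If the functor is representable, the
truncations of $Y_A$ define an $A$-point of it, and the corresponding family is
$Y_A$ by the existence theorem. So the set is stable under generization, hence
open.

Openness can fail. Let $\ell\subset{\mathbb P}^2$ be a line, and let
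$X\subset{\mathbb P}^2\times{\mathbb A}^1$ be the union of
$Y:=\ell\times{\mathbb A}^1$ and a section that meets $Y$ only over the origin.
Then $Y\to X$ normalizes the fiber over the origin, but misses the isolated point
of every other fiber. So, for fibers of mixed dimension, (\ref{main.thm}) needs a
convention such as the one in (\ref{simnorm.defn}).
\end{rem}

\begin{thebibliography}{CHL06}

\bibitem[Art74]{artin}
M.~Artin, \emph{Versal deformations and algebraic stacks}, Invent. Math.
\textbf{27} (1974), 165--189.

\bibitem[CHL06]{ch-l}
H.-J. Chiang-Hsieh and J.~Lipman, \emph{A numerical criterion for simultaneous
normalization}, Duke Math. J. \textbf{133} (2006), 347--390.

\bibitem[Fer03]{fer}
D.~Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France
\textbf{131} (2003), 553--585.

\bibitem[Gro67]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique I--IV}, Inst.
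Hautes \'Etudes Sci. Publ. Math. (1960--67), no.~4, 8, 11, 17, 20, 24, 28, 32.

\bibitem[Gro71]{sga1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture
Notes in Mathematics, vol.~224, Springer, 1971.

\bibitem[Hir58]{hironaka}
H.~Hironaka, \emph{A note on algebraic geometry over ground rings. The invariance
of Hilbert characteristic functions under the specialization process}, Illinois
J. Math. \textbf{2} (1958), 355--366.

\bibitem[HR74]{ho-ro}
M.~Hochster and J.~L. Roberts, \emph{Rings of invariants of reductive groups
acting on regular rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974),
115--175.

\bibitem[HR15]{ha-ry}
J.~Hall and D.~Rydh, \emph{General Hilbert stacks and Quot schemes}, Michigan
Math. J. \textbf{64} (2015), 335--347.

\bibitem[Kol08]{hull}
J.~Koll\'ar, \emph{Hulls and husks}, arXiv:0805.0576, 2008.

\bibitem[Kol11]{kol}
J.~Koll\'ar, \emph{Simultaneous normalization and algebra husks}, Asian J. Math.
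\textbf{15} (2011), 437--449. Numbering as in arXiv:0910.1076.

\bibitem[Kur65]{kur}
M.~Kuranishi, \emph{New proof for the existence of locally complete families of
complex structures}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer,
1965, pp.~142--154.

\bibitem[Lie06]{lieb}
M.~Lieblich, \emph{Remarks on the stack of coherent algebras}, Int. Math. Res.
Not. (2006), Art. ID 75273.

\bibitem[Mat86]{mats}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced
Mathematics, vol.~8, Cambridge University Press, 1986.

\bibitem[Mur65]{murre}
J.~P. Murre, \emph{Representation of unramified functors. Applications (according
to unpublished results of A.~Grothendieck)}, S\'eminaire Bourbaki 1964/65,
Exp.~294.

\bibitem[Sch68]{schl}
M.~Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc.
\textbf{130} (1968), 208--222.

\end{thebibliography}

\end{document}
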